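# Toroidal slopes and the genus of a hyperbolic knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teragaito conjectured that every toroidal slope $\delta$ of a hyperbolic knot of genus $g$ in $S^3$ satisfies $|\delta|\le 4g$. We prove the conjecture, and show that equality forces the knot to bound a once-punctured Klein bottle of slope $\delta$.

## 1. Introduction

A slope $\delta$ of a hyperbolic knot $K\subset S^3$ is *toroidal* if the surgered manifold $K_\delta$ contains an incompressible torus. Toroidal slopes can be arbitrarily large. Teragaito [Te] conjectured that $|\delta|\le 4g$, where $g$ is the genus of $K$.

The conjecture is known for alternating knots and genus one knots [Te], for surgeries containing a Klein bottle [IT], and for fibered knots with right- or left-veering monodromy [Ni]. The closest earlier work is by Eudave-Muñoz and Guzmán-Tristán [EG]. Let $t$ be the least number of times an incompressible torus meets the core of the surgery. They obtain the conjectured bound when $t\ge6$, and the weaker bounds $6g-3$ for $t=4$ and $4g+8$ for $t=2$. Here we prove the conjecture in all cases.

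Our use of Euler numbers parallels that in Wu's classification of toroidal surgeries on Montesinos knots [Wu]. Wu splits the Euler characteristic of a candidate surface into Euler numbers of edgepaths. These are negative outside a short list, and a torus must involve a member of the list. We cut a Seifert surface along the punctured torus and assign Euler numbers to the resulting cycles. A slope with $|\delta|\ge4g$ forces their sum to be at least $2$, and only two kinds of cycle have positive Euler number. We then show that neighboring cycles cancel almost all of the positive part.

**Theorem 1.1.** *Let $K$ be a hyperbolic knot of genus $g$ in $S^3$, and let $\delta$ be a toroidal slope. Then $|\delta|\le4g$. If equality holds, then $K$ bounds a once-punctured Klein bottle with boundary slope $\delta$.*

This follows from [IT] and the next theorem.

**Theorem 1.2.** *With $K$ and $\delta$ as above, if $|\delta|\ge4g$ then $K_\delta$ contains a Klein bottle.*

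We note three consequences.

1. The bound is sharp. For $q_1\ge4$ even and $q_2,q_3\ge3$ odd, the pretzel knot $K(1/q_1,1/q_2,1/q_3)$ has genus $(q_2+q_3)/2$ and toroidal slope $2(q_2+q_3)$ [Wu].
2. If the crosscap number of $K$ is not two, every toroidal slope satisfies $|\delta|<4g$.
3. By Theorem 1.1 and [MS], a nontrivial surgery on $K$ with $|\delta|>4g$ is irreducible and atoroidal. We do not treat small Seifert fibered surgeries.

Section 2 defines Euler numbers and collects the topological tools. The arguments with Scharlemann disks in §2.4 follow Gordon and Luecke [GL1], and the phase count in §2.3 is related to counts in [MS] and [DH]. Section 3 reproves the case $t\ge6$ in the form we need, and Section 4 treats $t=2$. The main case, $t=4$, occupies Sections 5 and 6. The theorems are proved in Section 7.

## 2. Preliminaries

### 2.1. Reductions

In Sections 2–6 we assume that $\delta$ is toroidal, that $r=|\delta|\ge4g$, and that $Y=K_\delta$ contains no Klein bottle.

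A hyperbolic knot with a non-integral toroidal slope is an Eudave-Muñoz knot [GL2]. These are closed positive or negative braids [Eu], so up to mirror image they are fibered with right-veering monodromy. All exceptional slopes of such a hyperbolic knot lie in $[0,4g]$ [Ni, Theorem 1.1]. Hence $\delta$ is an integer. A reducible slope of a non-cable knot has absolute value at most $2g-1$ [MS], so $Y$ is irreducible.

Let $K^*$ be the core of the surgery. Choose an incompressible torus $\hat T\subset Y$ meeting $K^*$ in the least possible number $t$ of points. Since $H_1(Y)$ is finite, $\hat T$ separates $Y$ into $M_1$ and $M_2$, and $t=2n\ge2$. The surface $T=\hat T\cap E(K)$ is incompressible and $\partial$-incompressible in the exterior $E(K)$.

### 2.2. Edges and cycles

The disks of $\hat T\cap N(K^*)$ are the *vertices* $1,\dots,t$, numbered along $K^*$. Let $H_i$ be the part of $N(K^*)$ between vertices $i$ and $i+1$, with $H_1\subset M_1$.

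A minimal genus Seifert surface $S$ transverse to $T$ is *admissible* if $\partial S$ meets each vertex in $r$ points and no circle of $S\cap T$ bounds a disk in $S$ or $T$. The arcs of $S\cap T$ are the *edges*. They are essential in both surfaces, and each joins an odd vertex to an even one.

Label their ends $(i,p)$, where $i$ is the vertex and $p\in\mathbb Z/r$ is the *position*. Along $\partial S$ they occur in the order $(1,p),\dots,(t,p),(1,p+1)$, and we put $(t+1,p)=(1,p+1)$. Because $\delta$ is an integer, the ends at a vertex go round it in the order of their positions. A *family* is a maximal set of edges parallel in $T$. It matches an interval of positions at one vertex with an interval at another by a translation, called its *shift*.

A *cycle* is a boundary component of $S$ cut along the edges. It consists of *sides*, which are copies of edges, and *corners*. The corner $[i,p]$ runs from $(i,p)$ to $(i+1,p)$ and lies in *column* $i$. A cycle is *black* if its corners lie in odd columns, and *white* otherwise. Its *neighbors* are the cycles across its sides, and $|c|$ is its number of sides.

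A cycle is a *disk* if it bounds a disk component of the cut surface. *Bigons* and *triangles* are disks with two and three sides. A *Scharlemann disk* has all its corners in one column. It is *small* if it has at most three sides, and an *S-cycle* if it has two.

### 2.3. Euler numbers

**Definition 2.1.** A side leading from column $i$ to column $j$ has *phase* $u\in\{0,\dots,n-1\}$, where $2u\equiv i-j\pmod t$. Let $w(c)$ be the sum of the phases of a cycle $c$, divided by $n$. Let $\chi(c)=1$ if $c$ is a disk, and $\chi(c)=0$ otherwise. The *Euler number* of $c$ is
$$e(c)=2\chi(c)-\tfrac12|c|-w(c).$$
Put $\bar e=\sum_c e(c)$.

The number $w(c)$ is an integer, and it vanishes exactly when $c$ stays in one column. So $e(c)>0$ only for S-cycles, where $e=1$, and Scharlemann triangles, where $e=\frac12$.

**Theorem 2.2.** *If $\Phi$ is the number of disks, then $\bar e=2\Phi-(t-1)r$ and $r\le4g-2+\bar e$. In particular $\bar e\ge2$ and $\bar e\equiv r\pmod 2$ for every admissible $S$.*

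*Proof.* There are $rn$ edges, and the two phases of an edge add up to $n-1$. Thus $\sum|c|=2rn$ and $\sum w(c)=r(n-1)$, which gives the formula. Also $1-2g=\chi(S)\le\Phi-rn$, which gives the inequality. ∎

### 2.4. Pieces

Let $A\subset\hat T$ be an essential annulus. A *piece* on $A$ is a submanifold $V$ of some $M_j$ with $V\cap\hat T=A$ whose frontier is an annulus. It is *trivial* if the frontier is parallel to $A$. It is *essential* if neither $V$ nor the complementary piece in $M_j$ is trivial.

An outermost arc argument gives the following standard fact.

(G) *Glue two irreducible manifolds with torus boundary along an annulus incompressible in both. The result has incompressible boundary, unless one of them is a product (annulus)$\times I$ glued along one end.*

Our pieces are irreducible because $Y$ is. We get two consequences.

(G1) If $V\subset M_1$ and $V'\subset M_2$ are essential pieces on the same annulus, then $\partial(V\cup V')$ is incompressible in $Y$.

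(G2) If $\partial V$ is incompressible in a piece $V$, then it is incompressible in $Y$. Indeed, either (G) applies outside $V$, or $\partial V$ is isotopic to $\hat T$.

Let $f$ be a Scharlemann disk in column $i$. Its edges do not lie in a disk of $\hat T$, since otherwise $Y$ would have a lens space summand.

Suppose they lie in an essential annulus $A$ and fall into two isotopy classes $\alpha,\beta$. This always holds if $f$ is small, because three edges permuted cyclically have the same order of positions at both vertices, so two of them are parallel in $\hat T$. Then $V(f)=N(A\cup H_i\cup f)$ is a piece. Its fundamental group is generated by $\alpha$ and $\beta$, each closed up through $H_i$. The single relator is the positive *word* read along $f$, and $\alpha\beta^{-1}$ is the core of $A$.

The word of a small disk is primitive in the free group. In a primitive positive cyclic word of length at least three, one letter (the *major* letter) occurs twice in succession and the other never does [CMZ].

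**Lemma 2.3.**
1. *If the word of $f$ is primitive, then $V(f)$ is an essential piece.*
2. *If $t=4$ and the edges of $f$ lie in two families, then its word is primitive.*
3. *If $t\ge4$, S-cycles do not occur in two columns with no common vertex.*

*Proof.* (1) We have $H_1(V(f),A)=\mathbb Z/|f|$, so $V(f)$ is nontrivial. It is a solid torus and $M_j$ is not, so its complement is nontrivial.

(2) Take $A$ to contain only two vertices. Then $\partial V(f)$ meets $K^*$ twice, so $V(f)$ is a solid torus by (G2). Hence the relator is primitive.

(3) Each S-cycle, with a rectangle in its handle, is a Möbius band with essential boundary on $\hat T$. Two disjoint such bands and an annulus of $\hat T$ would form a Klein bottle. ∎

**Lemma 2.4.** *Let $t\le4$, and let $f,f'$ be Scharlemann disks with primitive words in adjacent columns. Then their edges do not lie in an essential annulus containing only their vertices.*

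*Proof.* Otherwise (G1) applies to $V(f)$ and $V(f')$. The resulting torus meets $K^*$ in $t-2$ points, contrary to the choice of $\hat T$. ∎

**Lemma 2.5.** *Let $t\ge4$, and let $f$ be a small disk in column $i$. Suppose two bigons have corners in columns $i\pm1$, and each has a side equal or parallel to an edge of $f$. Then these two sides do not form an essential loop in $\hat T$. In particular $f$ has a neighbor that is not a bigon.*

*Proof.* Suppose they do. The bigons and rectangles in $H_{i\pm1}$ form an annulus containing two arcs of $K^*$. By the minimality of $t$ it is not parallel into $\hat T$. Its boundary cuts $\hat T$ into two annuli. Enlarge one slightly to an annulus $A$ containing the edges of $f$.

We obtain an essential piece $V'$ on $A$, containing all the arcs of $K^*$ on its side that start in $A$. The torus $\partial(V(f)\cup V')$ is incompressible by (G1). It meets $K^*$ once for each vertex in $A$ other than $i$ and $i+1$, a contradiction. ∎

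### 2.5. Sectors and chains

Let $t\le4$, and let $f$ be a Scharlemann disk of length $d$ in column $i$, with edges in two families $\alpha,\beta$. Write $\pi(p)=q$ if an edge of $\alpha\cup\beta$ joins $(i,p)$ to $(i+1,q)$. The partial map $\pi$ translates two intervals, so it preserves cyclic order.

The corners of $f$ cut $\mathbb Z/r$ into $d$ *sectors*, which are permuted cyclically along with the corners. Two sectors, the *exits*, separate $\alpha$ from $\beta$ at vertex $i$. Two sectors, the *entries*, separate them at vertex $i+1$. If a sector is not an exit, $\pi$ translates it onto the next one.

Thus the sectors form two *strings* of translates, each running from an entry to an exit. An exit and the entry following it face the same side of the loop $\alpha\cup\beta$ in $\hat T$. So the entry and the exit of one string face opposite sides.

Any other Scharlemann disk with edges in $\alpha\cup\beta$ has one corner in each sector. If the word of $f$ is primitive, this disk also has the same number of edges in each family. Otherwise, since $\alpha$ and $\beta$ commute in $\pi_1(Y)$, a nonzero power of $\alpha\beta^{-1}$ would be trivial.

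A *chain* is a sequence $f_1,\dots,f_N$ of Scharlemann disks, each obtained from the previous one by adding $1$ to all positions, with corresponding edges parallel. It is *full* if it contains the first and last edges of both families.

**Lemma 2.6.** *After an isotopy of $S$, the disk $f$ lies in a full chain. If $t=4$, this can be arranged simultaneously for two disks in opposite columns.*

*Proof.* Consider the last disk $f_N$ of a chain. If none of its edges is last in its family, its translate is a cycle parallel to $\partial f_N$. This cycle is a disk because $S$ is incompressible, so the chain extends.

Suppose exactly one edge of $f_N$ is last in its family. The translates of its corners and its other edges form an arc on a cycle. This arc and an arc of $T$ parallel to the exceptional edge bound a parallel copy of $f_N$. Push $S$ across that copy and remove any inessential circles. The move splits off a new disk $f_{N+1}$, and does not change the disks already in the chains.

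The same applies to $f_1$. A chain has at most $r$ disks, so the process stops. ∎

The corners of a full chain fill $d$ *blocks* of length $N$, separated by possibly empty *gaps*. We apply the terms entry, exit and string to gaps. An edge of $\alpha\cup\beta$ not on the chain is *idle*. The idle edges are those starting at vertex $i$ in a gap that is not an exit.

If $d=2$, the two families swap the two blocks, and each gap is both an entry and an exit.

If $d=3$ and $\alpha$ is the major letter, there is a sign $\epsilon$ such that the blocks and gaps occur in direction $\epsilon$ in the order
$$B_0,\ G_0,\ B_1,\ G_1,\ B_2,\ G_2. \tag{2.1}$$
Put $a=|G_0|=|G_1|$, $b=|G_2|$ and $M=N+a$. The family $\alpha$ has shift $\theta=\epsilon M$ and carries $B_0\cup G_0\cup B_1$ to $B_1\cup G_1\cup B_2$. The family $\beta$ carries $B_2$ to $B_0$. The entries are $G_0,G_2$ and the exits are $G_1,G_2$.

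## 3. The case $t\ge6$

**Lemma 3.1.** *At most two columns of each color contain small disks.*

*Proof.* Otherwise some $M_j$ contains three disjoint pieces $V(f_1),V(f_2),V(f_3)$. Let $W$ be complementary to $V(f_1)$. The torus $\partial W$ meets $K^*$ in $t-2$ points, and by (G) it is incompressible outside $W$.

Now $W$ is the union of $V(f_2)$ and a manifold containing $V(f_3)$. The latter is not a product, since the core of the gluing annulus is a proper power in it. So $\partial W$ is also incompressible in $W$, a contradiction. ∎

Call an S-cycle *bad* if one neighbor is a bigon and the other is a triangle with $w=1$. Say it lies in column $0$. Both neighbors then have a side joining vertices $-1$ and $2$. From each of these sides, cross bigons until a cycle other than a bigon is reached. By Lemma 2.3(3), no S-cycle is met on the way.

**Lemma 3.2.** *One of these two cycles is entered through a side of phase $u\ge1$, and if $u=1$ then column $n$ contains no small disk.*

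*Proof.* By symmetry the triangle has corners in columns $-1,1,1$. Let $L$ be the loop of the S-cycle, let $L'$ be the loop formed by the two sides joining $-1$ and $2$, and let $e_0$ be the third side of the triangle. Let $A$ be the annulus obtained from a neighborhood of $L\cup e_0\cup L'$ by filling in complementary disks.

A neighborhood $Q$ of $A$, $H_{\pm1}$, the bigon and the triangle is a piece with $H_1(Q,A)=0$. It is nontrivial, since otherwise an isotopy would reduce $t$ by four. If $L'$ were inessential, the two relations would give $\pi_1(Q)=\pi_1(A)$, and $Q$ would be trivial. So $L'$ is essential.

Also $Q$ is not a solid torus, so $\partial Q$ is incompressible by (G2). As $t>4$, the disk bounded by $L$, $e_0$ and $L'$ must contain a vertex.

After $j-1$ bigons on each side we reach two edges joining $-j$ and $j+1$, whose outer sides have phase $n-1-j$. These edges form a loop homotopic to $L'$. If the lemma failed, every vertex other than $-1,0,1,2$ would lie on such a loop or on the loop of a small disk in column $n$. These loops are essential and miss $L\cup e_0\cup L'$, a contradiction. ∎

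**Proposition 3.3.** *If $t\ge6$ then $\bar e\le0$.*

*Proof.* Each small disk makes requests adding up to its Euler number.

- A triangle asks $\frac12$ from a neighbor that is not a bigon.
- An S-cycle with no bigon neighbor asks $\frac12$ from each neighbor.
- A bad S-cycle asks $\frac12$ from its triangle neighbor, and $\frac12$ from the cycle of Lemma 3.2. We call the second request *distant*.
- Any other S-cycle asks $1$ from the neighbor that is not a bigon.

Suppose a cycle $c$ receives $j$ requests from neighbors, $j_1$ of them of size $1$, and $\rho$ distant requests. They arrive through distinct sides. We must show that $-e(c)$ covers them, that is,
$$(|c|-j-\rho)+2w-4\chi(c)\ge j_1. \tag{3.1}$$

Let a side of phase $u$ leaving column $i$ sweep the arc $[i-2u,i]$ of $\mathbb R/t\mathbb Z$. The sides of $c$ sweep a generic point $w$ times. A side on a small disk in column $i$ sweeps everything except $(i-1,i+1)$. Lemma 3.1 and $n\ge3$ therefore give $j\le w$.

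A unit or distant request from column $i$ arrives through a side whose arc is centered at $i+n$. S-cycles occupy at most two columns, and these are adjacent. So all such arcs share a generic point, and $j_1+\rho\le w$. Sides with unit requests belong to one column and are never consecutive, so $|c|\ge2j_1$.

These bounds give (3.1) if $c$ is not a disk, if $w\ge3$, or if $w=2$ and $j_1\ne1$.

If $w=2$ and $j_1=1$, it can fail only for a triangle with $j=2$ and $\rho=1$. The phases are then $n-1,n-1,2$, so $n\ge4$. The two neighboring small disks are two columns apart, so all three sides sweep the common point. This contradicts $w=2$.

If $w=1$, Lemma 3.2 excludes $j=\rho=1$. Also $|c|\ge3$, and $|c|\ge4$ if $j_1=1$. So (3.1) holds. ∎

## 4. The case $t=2$

Here $\bar e\ge2$ means $\Phi\ge r/2+1$, so there is a small disk $f$. Choose $S$ and $f$ with $d=|f|$ least. Relabel so that $f$ is black, and put it in a full chain of $N$ disks with families $\alpha,\beta$.

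Name each edge by its position at vertex $1$, and extend $\pi$ to all edges. The black cycles are the orbits of $\pi$, and the white cycles are the orbits of $p\mapsto\pi(p)+1$.

There are at most four families, and $\pi$ reverses the cyclic order of any three pairwise non-parallel edges. It follows that $\pi$ carries each exit to the entry of the same string. If both exits are nonempty, each holds a single family.

**Lemma 4.1.** *Let $A$ be an annular neighborhood of $\alpha\cup\beta$. No properly embedded disk in $M_2\cap E(K)$ has boundary in $A\cup H_2$ with word $(\alpha\beta)^m(\beta\alpha)^m$, $m\ge1$.*

*Proof.* Such a disk gives a piece $Q$ with group $\langle v,\beta\mid\beta v^m\beta^{-1}=v^{-m}\rangle$, where $v=\alpha\beta$. The subgroup $\langle v^m\rangle$ is infinite cyclic and normal, so $Q$ is Seifert fibered [He, Chapter 12]. This subgroup is not central, so $Q$ fibers over a nonorientable base. Thus $Q$ contains a Klein bottle. ∎

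**Proposition 4.2.** *The case $t=2$ does not occur.*

*Proof.* CASE 1. *Either $d=2$ and a gap is empty, or $d=3$ and $a=0$.*

The chain fills an interval $J$, and $\pi$ acts as a rotation on $J$ and on its complement $J'$. Let $c_0$ be the white cycle that passes from the last position of $J$ to the next position. Every other cycle lies in $J$ or in $J'$. Its word codes a rotation by its two intervals of continuity, so it is primitive.

By Lemma 2.4, within each of $J$ and $J'$ the disks other than $c_0$ have one color. Hence
$$\Phi\le |J|/d+|J'|/2+1.$$
So $d=2$, the cycle $c_0$ is a disk, and $J'$ is filled by bigons.

If $J'$ is nonempty, these bigons are black, because $c_0$ passes through $J'$. Black bigons in $J$ and $J'$ give disjoint Möbius bands, and hence a Klein bottle.

So $r=2N$ and $\Phi=N+1$. Theorem 2.2 gives $r=4g$, so $N=2m$ is even. Then $c_0$ is the orbit of $p\mapsto p+N+1$, with word $(\alpha\beta)^m(\beta\alpha)^m$. This contradicts Lemma 4.1.

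CASE 2. *$d=2$ and both gaps are nonempty.*

Now $\pi$ is the identity on the gaps, so there are $N$ black disks. White cycles pass straight through the gaps, and correspond to the orbits of $p\mapsto p+N+1$ on $\mathbb Z/2N$. There are at most two of them.

Thus $\Phi\ge r/2+1$ forces $N=2m-1$, gaps of size one, and two white disks. Their words are $(\alpha\beta)^{m-1}\alpha\gamma$ and $(\beta\alpha)^{m-1}\beta\gamma'$, where $\gamma,\gamma'$ are the edges in the gaps. These edges are opposite sides of a square region of $T$ whose other sides lie in $\alpha$ and $\beta$. Band the two disks together across the square. The resulting disk contradicts Lemma 4.1.

CASE 3. *$d=3$ and $a\ge1$.*

Here $r=3N+2a+b$, and there are no bigons. A disk containing no edge of the chain alternates between $G_0$ and $G_1$, and uses at least two positions of $G_0$. If it is white, it avoids the first and last positions of $G_0$. So there are at most $a-1$ such disks.

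A white cycle meeting the chain contains an edge of $f_1$, so there are at most three of these. Therefore $\Phi\le N+a+2$, which forces $N+b\le2$.

Follow the white cycles through (2.1) for these values of $N$ and $b$. If $(N,\epsilon)=(1,1)$ or $(2,-1)$, two edges of $f_1$ lie on the same white cycle. Otherwise one edge of $f_1$ lies on a white cycle with at most two sides, which is not a disk. So $\Phi\le N+a+1<r/2+1$, a contradiction. ∎

## 5. The case $t=4$: structure, and the case $d\ge3$

Let $N_i$ be the number of Scharlemann disks in column $i$. Let $\sigma$ be the sum of $w(c)-\chi(c)$ over all other cycles. Every term of $\sigma$ is nonnegative. Since $\sum w(c)=r$,
$$\bar e=2(N_1+N_2+N_3+N_4)-r-2\sigma. \tag{5.1}$$

Suppose the Scharlemann disks lie in columns $i-1$ and $i$ only. They use distinct edges at vertex $i$, so there are at most $r/2$ of them and $\bar e\le0$. Hence two opposite columns contain Scharlemann disks.

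If some admissible $S$ has an S-cycle opposite a Scharlemann disk, we choose that surface and that pair of columns. Label the chosen columns $1$ and $3$, with disks of lengths $d\le d'$. By Lemma 2.3(3), $d'\ge3$.

The two disks give disjoint essential loops through all four vertices. It follows that the 12-edges (those joining vertices 1 and 2) form exactly two families, and so do the 34-edges. Put both disks in full chains, and write $N=N_1$ and $N'=N_3$. The 34-families are $\alpha'$ and $\beta'$, with $\alpha'$ major.

Call the 23- and 41-edges *cross edges*. Write $\mathrm{out}(p)$ for the edge at $(3,p)$ and $\mathrm{in}(p)$ for the edge at $(4,p)$. Then $\mathrm{out}(p)$ is a cross edge exactly when $p$ lies in an exit of column 3. Likewise $\mathrm{in}(p)$ is a cross edge exactly when $p$ lies in an entry.

The two loops cut $\hat T$ into two annuli. Let these contain $y_1$ and $y_2$ of the 23-edges, and put $y=y_1+y_2$ and $y_0=\min(y_1,y_2)$. By §2.5, in either black column the gaps of the two strings have sizes $y_1$ and $y_2$. The same annuli contain $y_2$ and $y_1$ of the 41-edges.

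If $y_0>0$, each annulus contains cross edges of both kinds, and so exactly one family of each kind. If $y_0=0$, each kind lies in one annulus and forms at most two families. In both cases the cross edges match gaps with gaps, preserving cyclic order.

Reversing the orientation of $\partial S$ exchanges columns 2 and 4, the first and last disks of each chain, and entries with exits. We call this symmetry *reflection*.

**Lemma 5.1.** *$N_2\le y_0$ and $N_4\le y_0$.*

*Proof.* A white Scharlemann disk uses two families. If $y_0>0$, these have sizes $y_1$ and $y_2$. If $y_0=0$, they form a loop parallel to the loop of column 1, and Lemmas 2.3(2) and 2.4 give a contradiction. ∎

A white cycle has $w$ sides that are 12-edges and $w$ that are 34-edges. If it has $x$ cross sides, then $e=2(\chi-w)-x/2$. A white disk with $w=1$ is *short*.

A black cycle outside the chains has $w\ge1$ and $2w$ cross sides. If it has $x'$ idle sides, then $e=2(\chi-w)-x'/2$.

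**Lemma 5.2.** *Suppose $d\le3$.*
1. *Any two short bigons have parallel 12-sides and parallel 34-sides.*
2. *No side of a short triangle is parallel to a side of a white bigon.*
3. *If there is a short bigon, the 23-sides of short triangles are all parallel, and so are their 41-sides.*

*Proof.* (1) The first claim is Lemma 2.5. The 12-sides of the two bigons form a loop homotopic to the loop of their 34-sides, which gives the second claim.

(2) Banding the two disks along the parallelism cancels two pairs of corners. This gives a possibly singular disk bounded by one corner and an arc in $T$. That is impossible, because $T$ is incompressible and $\partial$-incompressible.

(3) By (2), two short triangles have parallel 12-sides and parallel 34-sides. If both have a 23-side, or both a 41-side, those sides form a loop that is null-homotopic in $Y$. So they are parallel. ∎

**Proposition 5.3.** *If $d\ge3$ then $\bar e<2$.*

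*Proof.* There are at least $(d+d'-4)y_0\ge2y_0$ idle edges, so the black cycles outside the chains contribute at most $-y_0$ to $\bar e$. By our choice of $S$, no white S-cycle is opposite a Scharlemann disk. So Lemma 5.1 shows that the white Scharlemann disks contribute at most $y_0$.

Let every other white cycle divide $-e$ equally among its sides that lie on black Scharlemann triangles. Such a side gets at least $\frac12$, with two exceptions. A short bigon gives $0$, and a short triangle adjacent to two Scharlemann triangles gives $\frac14$.

By Lemma 5.2(1), a Scharlemann triangle has at most two bigon neighbors. So it receives at least $\frac12$, unless its neighbors are two bigons and a short triangle giving $\frac14$. Call it *deficient* in that case. If $\bar e\ge2$, then $d=d'=3$ and there are at least eight deficient triangles.

Take one in column 1, with edges joining $(1,p_j)$ to $(2,p_{j+1})$ for $j\in\mathbb Z/3$. Let the bigons lie along the edges $j=0,1$. Their 34-sides are
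$$\mathrm{out}(p_1)=\mathrm{in}(p_0-1),\qquad \mathrm{out}(p_2)=\mathrm{in}(p_1-1).$$
The short triangle has sides $\mathrm{out}(p_0)$ and $\mathrm{in}(p_2-1)$, one of which is a cross edge. Say the deficient triangle has *type I* if $\mathrm{out}(p_0)$ is the cross edge, and *type II* otherwise.

Consider type I, with notation (2.1) for column 3. There are two possibilities.

- If $p_0-1$ is in a block, it is the last position of that block. So the first bigon is adjacent to the last disk $f'$ of column 3.
- Otherwise $p_1\in G_0$. Since $\mathrm{in}(p_1-1)$ is a 34-edge, $p_1-1$ is the last position of a block. So the second bigon is adjacent to $f'$.

Thus each type I triangle claims a bigon adjacent to $f'$, and column 1 has at most two of type I. By reflection it has at most two of type II. The same holds for column 3, so all four bounds are attained.

The sides of the bigons then lie in the major families. Their shifts $\theta,\theta'$ satisfy $\theta+\theta'+1\equiv0\pmod r$ and $0<|\theta|,|\theta'|<r/2$. They are not both negative, and by symmetry we may assume $\theta'>0$.

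Consider the type I triangle claiming the bigon on the edge of $f'$ from $B_0$ to $B_1$. Since $B_1$ is not followed by $G_0$, this is its first bigon, and $p_1$ is the last position of $B_0$. The edge $\mathrm{in}(p_1-1)$ lies in $\alpha'$, so $N'=1$ and $p_1-1\in B_2$. Both bigons adjacent to $f'$ therefore belong to this triangle. None is left for the second triangle of type I, a contradiction. ∎

## 6. The case $t=4$ and $d=2$

Now $r=2N+y$, and there are $2N$ 34-edges. Write $|\alpha'|=N+\kappa$ and $|\beta'|=N-\kappa$. Formula (5.1) becomes
$$\bar e=2(N'+N_2+N_4)-y-2\sigma. \tag{6.1}$$

Let $\ell$ be the total size of those entries of column 3 that are not exits. Since $d'\ge3$, we have $\ell\ge y_0$. Such an entry is adjacent to a block at which $\beta'$ arrives. As $\beta'\beta'$ does not occur in the word, the edges leaving this entry lie in $\alpha'$. Hence
$$N+\kappa\ge2N'+\ell\ge2N'+y_0. \tag{6.2}$$

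If $d'=3$ we use notation (2.1) for column 3. Then $\ell=a$, $N+\kappa=2N'+a$ and $2N=3N'+a$. In particular $M=N'+a$ is even, and $\kappa=N-N'\ge1$.

A black S-cycle has corners at two positions $p,p^*$, whose cyclic distance is at least $N$. Denote its neighbors by $c$ and $c^*$. The 12-side of $c$ is flanked by $\mathrm{out}(p)$ and $\mathrm{in}(p^*-1)$. The 12-side of $c^*$ is flanked by $\mathrm{out}(p^*)$ and $\mathrm{in}(p-1)$.

### 6.1. White Scharlemann disks

**Lemma 6.1.** *Suppose column $j\in\{2,4\}$ contains Scharlemann disks, of length $d_j$. Then*
$$y\ge d_jN_j+(d_j-2)N+\kappa.$$
*If $d_j\ge3$, their major family has at least $2N_j+N$ edges.*

*Proof.* By reflection take $j=2$, and consider the sectors of one such disk. Each contains $N_2-1$ corners of the other Scharlemann disks.

Since $y_0>0$, the two 12-families lie in the two exits, and $\alpha',\beta'$ lie in the two entries. Every sector is a translate of an exit, so it contains at least $N$ further positions. One sector contains at least $N+\kappa$. Thus $r\ge d_2(N_2+N)+\kappa$, which is the first claim.

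If $d_2\ge3$, the major family contains a whole sector, and at least two edges of every Scharlemann disk in the column. ∎

**Lemma 6.2.** *There are no white Scharlemann disks.*

*Proof.* Suppose first that there are some, but no white S-cycle. Say $N_2\ge N_4$. Lemma 6.1 and (6.2) give $y\ge3N_2+2N'+y_0$. So $\bar e\le N_2-y_0\le0$, a contradiction.

By reflection we may now assume that column 2 contains S-cycles. Let $k=y-2N_2$ be the number of 23-edges not on them. Then $k\ge\kappa$ by Lemma 6.1, and $k\ge|y_1-y_2|$ by Lemma 5.1. Also
$$\bar e=2N'+2N_4-k-2\sigma.$$
Let $z,z'$ be the corners of a white S-cycle. They lie in different gaps of column 1, and in different exits of column 3.

CASE 1. *$N_4>0$.*

By Lemma 2.3(3), $d_4\ge3$. Let $y'\ge2N_4+N$ be the size of the major family of column 4.

If $d'\ge4$, then $2N\ge4N'+2y_0$ and $k\ge y'-y_0$. So $\bar e\le2N'+y_0-N\le0$.

If $d'=3$ and $y'=a$, then $\bar e\le2N'+(a-N)-\kappa=0$.

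It remains to treat $d'=3$ with $y'=b\ne a$. Let $I$ and $I'$ be the gaps of column 1 of sizes $b$ and $a$. The major family joins $I$ to $G_2$.

Measure positions in the direction $\epsilon$. Say $z\in G_1$ and $z'\in G_2$, and let $h$ be the distance from $z$ to $z'$. The edges of the white S-cycle show that $I=G_2-h$ and $I'=G_1+h$. The block between $I$ and $I'$ has length $N$, so
$$2h=N+N'+y\le r.$$

Each Scharlemann disk in column 4 has two successive edges in the major family. Their ends in $I$ differ by $\pm(h\pm1)$ modulo $r$, so they are at least $h-1$ apart. Hence $b\ge N_4+h-1$. It follows that
$$k\ge b-a=2b-y\ge2N_4+N+N'-2,$$
and so $\bar e\le2-\kappa\le1$.

CASE 2. *$N_4=0$.*

Let $\lambda$ be the number of black S-cycles both of whose neighbors are short. Each 12-edge not on a short disk contributes at least $\frac12$ to $\sigma$, so $2\sigma\ge N-\lambda$. We claim that
$$\lambda\le k-\kappa+\ell+1.$$
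With (6.2), this gives $\bar e\le1$.

The positions $z,z'$ cut $\mathbb Z/r$ into two arcs. Each arc contains one block of column 1, and the ends at vertex 3 of one 34-family. Let $C$ be the block in the arc of $\alpha'$, and $C^*$ the other block.

Sort the $k$ edges by their positions at vertex 3. At least $N-|\beta'|=\kappa$ of them have position in $C^*$. Let $k_1$ have position in $C$, and $k_2$ in neither block. Then $k\ge\kappa+k_1+k_2$.

Call a position $q$ *special* if $\mathrm{in}(q-1)$ is a cross edge and $\mathrm{out}(q)$ is not. At most one entry is also an exit, so there are at most $\ell+1$ special positions.

Take an S-cycle counted by $\lambda$, with $p\in C$ and $p^*\in C^*$. At most $k_1$ of these have $\mathrm{out}(p)$ a cross edge. For the others, either $p$ is special or $c^*$ has no 41-side. In the latter case there are three possibilities.

- $c^*$ has at least two 23-sides. Then it contains one of the $k_2$ edges.
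- $c^*$ has exactly one 23-side. This side is parallel to a side of a white S-cycle, contrary to Lemma 5.2(2).
- $c^*$ is a bigon. Then $c$ is not a bigon, so $\mathrm{in}(p^*-1)$ is a cross edge and $p^*$ is special.

Thus $\lambda\le k_1+k_2+\ell+1$, which proves the claim. ∎

### 6.2. Redistributing the Euler numbers

Put $\nu=2/d'-\frac12\le\frac16$. We move Euler numbers in three steps, without changing their sum.

1. Each Scharlemann disk of column 3 passes $\nu$ across each of its sides, and keeps $0$.
2. Each black cycle outside the chains passes $-\frac12$ across each idle side. If it has $w\ge2$, it also passes $-\frac12$ across each cross side. It keeps at most $0$.
3. Each white cycle with $w\ge1$ divides its total among the S-cycles across its 12-sides. The negative of the amount passed across a side is the *share* of that side.

The shares in step 3 are equal, with one exception. If $d'=3$, a disk with $w=2$ and one cross side has shares totalling at least $\frac{13}6$. We give $\frac76$ to the 12-side not adjacent to the cross side, and the rest to the other.

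The *excess* of an S-cycle is $1$ minus its two shares. By Lemma 6.2, $\bar e$ is at most the sum of the excesses.

A short bigon is *thin* if its 34-side is on the chain, and *idle* otherwise. A short triangle is *thin* if its 34-side is on the chain and its cross side lies on a black cycle with $w=1$. The formulas of Section 5 give the following shares.

| White cycle | Share |
|---|---|
| thin bigon | $-\nu$ |
| idle bigon | $\frac12$ |
| thin triangle | $\frac12-\nu$ |
| any other | at least $\frac56$, and at least $1$ if $d'\ge4$ |

When $d'=3$, a 12-side flanked by two distinct 34-sides has share at least $\frac76$, unless its cycle is a disk with four sides.

Suppose $c$ is a bigon and $c^*$ is a triangle. We say the S-cycle has *type I* if the cross side of $c^*$ is $\mathrm{out}(p^*)$, and *type II* if it is $\mathrm{in}(p-1)$. Reflection exchanges the types.

**Lemma 6.3.** *If $d'\ge4$ then $\bar e\le1$.*

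*Proof.* Here $\nu\le0$, and no S-cycle has two bigon neighbors. So a positive excess occurs only between a thin bigon and a thin triangle, and it is at most $\frac12$.

In type I, $p^*-1$ lies in a block and $p^*$ in an exit, so $p^*$ is the first position of that exit. By Lemma 5.2(3) only one exit can occur. So there is at most one such S-cycle of each type. ∎

**Lemma 6.4.** *If $d'=3$ and there is no short bigon, then $\bar e<2$.*

*Proof.* A positive excess occurs only between two thin triangles, and it equals $\frac13$. We show that this happens at most five times.

If the two cross sides are $\mathrm{out}(p)$ and $\mathrm{out}(p^*)$, then $p$ and $p^*$ are the first positions of the two exits. This happens at most once. By reflection, so does the case in which they are $\mathrm{in}(p-1)$ and $\mathrm{in}(p^*-1)$.

Otherwise, after renaming, the cross sides are $\mathrm{out}(p)$ and $\mathrm{in}(p-1)$. Then $p-1$ and $p$ lie in $G_2$, while $p^*-1$ and $p^*$ lie in blocks. These blocks differ for at most two S-cycles. The edges $\mathrm{in}(p-1)$ and $\mathrm{in}(p)$ fail to be parallel for at most one. We show that there is no further case.

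Let $\mathrm{out}(p)$ end at $(2,z)$. Its black cycle has $w=1$, so $\mathrm{in}(p)$ ends at $(1,z)$, and $\mathrm{in}(p-1)$ ends at $(1,z-1)$. The 34-sides of the two triangles therefore join $(3,z)$ to $(4,p^*-1)$, and $(3,p^*)$ to $(4,z-2)$.

As $p^*-1$ and $p^*$ lie in one block, $z$, $p^*-1$ and $z-3$ are the corners of a Scharlemann triangle. The corners of such a triangle cut $\mathbb Z/r$ into arcs of lengths $M$, $M$ and $N'+b$. Here $M$ is even and $N',b\ge2$, so no two corners differ by $3$. This is a contradiction. ∎

**Lemma 6.5.** *If $d'=3$ and there is a short bigon, then $\bar e<2$.*

*Proof.* By Lemma 5.2(2), the 12-sides of all short triangles lie in one family. So no S-cycle lies between two short triangles, and every S-cycle of positive excess has a bigon neighbor $c$.

*Idle bigons.* If $c$ is idle, then $p\in G_0$ and $p^*-1\in G_1$. The excess is positive only if $c^*$ is a thin triangle, and it is then $\frac16$. This requires $p$ to be the first position of $G_0$, or $p^*-1$ to be the last of $G_1$. So idle bigons contribute at most $\frac13$.

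*Thin bigons.* Let $c$ be adjacent to the Scharlemann triangle with corners $p$, $p^*-1$, $q$. Suppose this triangle is neither first nor last in its chain. Then $\mathrm{out}(p^*)$ ends at $(4,q+1)$, and $\mathrm{in}(p-1)$ starts at $(3,q-1)$. These are distinct 34-sides of $c^*$.

If $c^*$ had four sides, the fourth would join $(1,q+2)$ to $(2,q-1)$. This is impossible, because $N'\ge3$ gives $N\ge5$. So $c^*$ gives a share of at least $\frac76$, and the excess is not positive.

Thus among thin bigons only the *extreme* ones matter, namely those adjacent to the first or last triangle. The excess is $\frac56$ if $c^*$ is a thin triangle, and at most $\frac13$ otherwise.

If the 34-sides of the bigons lie in $\beta'$, there are at most two extreme bigons and no idle ones. Then $\bar e\le\frac53$. So assume they lie in $\alpha'$.

*There are at most three extreme bigons.* Otherwise the first and last edges of $\alpha'$ both lie on bigons. By Lemma 5.2(1), their positions lie in one block of column 1. Since $|\alpha'|>N$, this block must cover the complement of $\alpha'$ at vertex 3, so $N\ge M+2$. But a bigon gives $p^*-p\equiv\theta+1$, so $N\le M+1$.

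If at most one extreme bigon faces a thin triangle, then
$$\bar e\le\tfrac56+\tfrac23+\tfrac13<2.$$

*Extreme bigons facing thin triangles.* By Lemma 5.2(2), the 34-side of the triangle lies in $\beta'$. In type I this gives $p-1\in B_0$, and $p+\theta=p^*-1$ is the last position of a block followed by an exit. By (2.1), and because $M$ is even, this forces $\epsilon=1$ and $a>0$, with $p$ the last position of $B_0$. By reflection, in type II the position $p$ is the first of $B_1$.

We may therefore assume that there is exactly one of each type. Then $\bar e\le\frac53+\frac13+\frac13<3$. So if $\bar e\ge2$, then $\bar e=2$, and $r$ is even by Theorem 2.2.

Number the positions so that $B_0=[0,N')$. In type I we have $p=N'-1$ and $p^*=M+N'$. The cross side $\mathrm{out}(p^*)$ then ends at $(2,z)$, where $z=2M+N'-2$. Its black cycle has $w=1$, so $\mathrm{in}(N')$ ends at $(1,z)$.

In type II we have $p=M$ and $p^*=2M+1$. The edge $\mathrm{out}(p^*)$ ends at $(4,1)$, so the cross side $\mathrm{in}(M-1)$ ends at $(1,2)$.

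The first and last positions of $G_0$ are thus matched with the positions $z$ and $2$ of a gap in column 1. The matching preserves cyclic order, and $z\ne2,3$. So that gap is the interval $[z,r+2]$. Since $r=2M+N'+b$, its size is $a=b+5$. Then $r=2N+a+b$ is odd, a contradiction. ∎

**Proposition 6.6.** *The case $t=4$ does not occur.*

*Proof.* Proposition 5.3 and Lemmas 6.2–6.5 cover all cases and contradict $\bar e\ge2$. ∎

## 7. Proofs of the theorems

*Proof of Theorem 1.2.* Suppose $|\delta|\ge4g$ and $K_\delta$ contains no Klein bottle. Then §2.1 applies, and Theorem 2.2 gives $\bar e\ge2$. The number $t$ is even and positive. Propositions 3.3, 4.2 and 6.6 exclude $t\ge6$, $t=2$ and $t=4$ respectively. ∎

*Proof of Theorem 1.1.* If $|\delta|\ge4g$, then $K_\delta$ contains a Klein bottle by Theorem 1.2. Ichihara and Teragaito [IT, Corollary 1.3] proved that such a slope of a hyperbolic knot satisfies $|\delta|\le4g$, and that equality implies that $K$ bounds a once-punctured Klein bottle of slope $\delta$. ∎
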